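\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Cobs}{C_{\mathrm{obs},m}}
\newcommand{\Tmin}{T_{\min,m}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Ree}{Re}
\DeclareMathOperator{\dist}{dist}
\title{Observable sets for one-dimensional Schr\"odinger equations\\
with power potentials: an elementary proof}
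\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Y.~Wang's characterization of the
observable sets for $H_m=-\partial_x^2+|x|^{2m}$, $0<m\le1$, including the
uniform observation cost for thick sets and the two-sided bound on the
minimal observation time. Sufficiency follows from an interpolation
inequality on measurable sets, energy identities for an ordinary
differential equation, and one Gevrey cutoff in time. No compactness
argument, unique continuation theorem, or estimate on eigenvalues or
eigenfunctions is used. The endpoints $m=1/2$ and $m=1$ are covered by the
same proof, and the constants obtained do not depend on $m$.
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Problems}
Let $0<m\le1$, $V(x)=|x|^{2m}$ and $s=2m-1$. We consider
\[
i\partial_tu=Hu,\qquad u(0)=u_0\in L^2(\R),\qquad H=H_m=-\partial_x^2+V.
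\]
Here $H$ is the self-adjoint operator of the form $\int(|v'|^2+V|v|^2)$ on
$\{v\in H^1(\R):V^{1/2}v\in L^2(\R)\}$. Its domain contains the Schwartz
space and is contained in $H^2_{\mathrm{loc}}(\R)$. Sets are always
measurable. The norm of $L^2(F)$ is written $\norm{\cdot}_F$, and the
subscript is omitted when $F=\R$.

\begin{definition}[Observation]
A set $E\subset\R$ is \emph{observable in time} $T>0$ if, for some finite $C$,
\[
\norm{u_0}^2\le C\int_0^T\norm{e^{-itH}u_0}_E^2\,dt\qquad(u_0\in L^2(\R)).
\]
The least such $C$ is $\Cobs(E,T)$, and the infimum of the times in which
$E$ is observable is $\Tmin(E)$. Throughout, $\inf\varnothing=+\infty$.
\end{definition}

The problem is to decide from the geometry of $E$ whether it is observable,
and in what time.

\subsection{Main results}
\begin{definition}[Thickness]
Given $L>0$ and $0<\gamma\le1$, we call $E$ \emph{$(L,\gamma)$-thick} if
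$|E\cap I|\ge\gamma L$ for all intervals $I$ of length $L$. We call it
\emph{thick} if such a pair $(L,\gamma)$ exists.
\end{definition}

\begin{definition}[Density on the force scale, \cite{Wang}]
For $1/2<m\le1$ and $a>0$, let $I_{m,a}(x)=[x-a|x|^s,x+a|x|^s]$ and
\[
d_m(E,a)=\liminf_{|x|\to\infty}\frac{|E\cap I_{m,a}(x)|}{|I_{m,a}(x)|},\qquad
\kappa_m(E)=\inf\{a>0:d_m(E,a)>0\}.
\]
\end{definition}

\begin{theorem}\label{thm-t}
For $0<m\le1/2$, three properties of a set $E\subset\R$ are equivalent:
thickness, observability in some time, and observability in every positive
time. Moreover, all $(L,\gamma)$-thick sets satisfy
$\Cobs(E,T)\le C(T,L,\gamma)<\infty$.
\end{theorem}

\begin{theorem}\label{thm-d}
For $1/2<m\le1$ and $E\subset\R$,
\begin{align}
E\text{ is observable in some time}
&\iff d_m(E,a)>0\text{ for some }a>0,\label{equ-some}\\
E\text{ is observable in every positive time}
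&\iff d_m(E,a)>0\text{ for all }a>0.\label{equ-all}
\end{align}
Moreover, with an absolute constant $C_*$,
\begin{equation}\label{equ-time}
\tfrac12\sqrt{\kappa_m(E)}\le\Tmin(E)\le C_*\sqrt{\kappa_m(E)}.
\end{equation}
\end{theorem}

\begin{remark}
These results are due to Wang \cite[Theorems~1.4 and~1.5]{Wang}. The case
$m=1/2$ is due to Chen--Liu--Liu \cite[Theorem~1.2]{CLL}, and
\eqref{equ-some} at $m=1$ reformulates Huang--Wang--Wang
\cite[Theorem~1.2]{HWW}. Our contribution is the proof. It adds two small
points to the statements in \cite{Wang}: the constants are independent of
$m$, and \eqref{equ-time} includes $m=1$.
\end{remark}

\subsection{Earlier work and proof strategy}
Thickness was identified as the criterion for the free equation in
\cite{HWW}. Su--Sun--Yuan \cite{SSY} showed that it suffices in every time
for bounded continuous potentials. Prouff \cite{Prouff} treated smooth
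subquadratic confining potentials, at the price of enlarging the
observation set.

For $m\le1/2$, the proofs in \cite{CLL,Wang} start from a resolvent estimate
in which the mass near the turning points is left as a remainder. They remove
it by contradiction. This involves a selection of centers, weighted weak
limits, compactness after a time filter, a weak-star limit of the observation
sets, and unique continuation from a set of positive measure. For $m>1/2$,
the proof in \cite{Wang} uses a Pr\"ufer angle, the spectral gap and
eigenfunction bounds of Dall'Ara and Martini, and a second
compactness--uniqueness argument. At $m=1$ it also invokes \cite{HWW}.

We keep the outer frame of these proofs. The remainder near the turning points
and the cutoff in the forbidden region come from \cite{CLL}. The form of the
high-energy estimate for $m>1/2$ comes from \cite{Wang}. The passage from
resolvent estimates to observability by a Fourier transform in time is that
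of Burq--Zworski \cite{BZ} and Miller \cite{Miller}. Inside this frame we make
three replacements.

First, we take the time cutoff $\chi$ in a Gevrey class and use its higher
derivatives. The Fourier transforms $w_n$ of $i^n\chi^{(n)}u$ satisfy
$(\lambda-H)w_n=w_{n+1}$. Integrating $p$ of these equations in $x$ gains
$1/(2p-1)!$, while $w_p$ costs only $(p!)^{3/2}$, up to geometric factors.
The remainder can therefore be absorbed directly (Lemma~\ref{lem-chain} and
Proposition~\ref{prop-time}). This replaces both compactness arguments.
The comparison of factorials is classical. It goes back to Holmgren's work on
the heat equation and underlies the flatness method of
Martin--Rosier--Rouchon \cite{MRR}. Time regularization and an integral
equation are also used in \cite{CLL}, to prove qualitative unique continuation.

Second, measurable sets enter the local estimates only through
Lemma~\ref{lem-int}, which finds a point where a function and its derivative
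are both controlled. It combines Landau's difference quotient argument
\cite{Landau} with the overlap of translates familiar from Poincar\'e
recurrence. It gives a version of the oscillatory estimate
\cite[Lemma~3.4]{Wang} without any analysis of the phase.

Third, for $m>1/2$ the mass near and beyond the turning points is bounded by
one differential inequality (Lemma~\ref{lem-tail}). We obtain it by adding
a cross term, as in the usual multiplier method, to the energy
$|v'|^2+(\lambda-V)|v|^2$, which \cite{Wang} applies to eigenfunctions.
This replaces all the spectral estimates and needs no restriction on $a$
at $m=1$.

For necessity we follow \cite[Section~4]{Wang} and release a Gaussian packet
\cite{Hagedorn} from rest. We use only the free Gaussian and the harmonic
ground state as profiles, and treat all $0<m\le1$ together.

\section{Observability for \texorpdfstring{$0<m\le1/2$}{0 < m <= 1/2}}
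Sections~\ref{sec-pre} and~\ref{sec-time} are valid for all $0<m\le1$ and are
used again in Section~\ref{sec-large}.

\subsection{Preliminaries}\label{sec-pre}
In the next three lemmas, $I$ is a compact interval of positive length,
$0<\gamma\le1$, and $S\subset I$ satisfies $|S|\ge\gamma|I|$.

\begin{lemma}[Interpolation]\label{lem-int}
Let $B_\gamma=3\lceil3/\gamma\rceil^2$. For $0<\eta\le|I|$ and
$w\in H^2(I;\mathbb C^p)$,
\[
|I|^{1/2}\min_I\bigl(\eta^{-1}|w|+|w'|\bigr)
\le B_\gamma\bigl(\eta^{-1}\norm w_S+\eta\norm{w''}_I\bigr).
\]
\end{lemma}
\begin{proof}
Let $n=\lceil3/\gamma\rceil$. The sets $S+j\eta/n$, $0\le j<n$, lie in an
interval of length $2|I|$, and their measures add up to at least $3|I|$.
Hence the measures of their pairwise intersections add up to at least $|I|$.
So for some $h\in[\eta/n,\eta]$ the set $S'=\{x\in S:x+h\in S\}$ has measure
at least $|I|/n^2$. For $x\in S'$,
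\[
hw'(x)=w(x+h)-w(x)-\int_0^h(h-y)w''(x+y)\,dy.
\]
Minkowski's inequality gives
$\norm{w'}_{S'}\le2n\eta^{-1}\norm w_S+\eta\norm{w''}_I$. It remains to note
that the minimum in the statement is at most
$|S'|^{-1/2}(\eta^{-1}\norm w_{S'}+\norm{w'}_{S'})$.
\end{proof}

For a real absolutely continuous $q$ and a scalar function $w\in H^2(I)$, put
\begin{equation}\label{equ-G}
g=w''+qw,\qquad G=|w'|^2+q|w|^2,\qquad\text{so that}\qquad
G'=q'|w|^2+2\Ree(g\overline{w'}).
\end{equation}

\begin{lemma}[Oscillatory intervals]\label{lem-osc}
Suppose that $k\ge1/|I|$, that $q\ge k^2$ on $I$, and that
$\int_I|q'|\le k^2/2$. Then, with $C_\gamma$ depending only on $\gamma$,
\[
\norm w_I^2\le|I|\max_I\frac Gq
\le C_\gamma\norm w_S^2+162\,\frac{|I|^2}{k^2}\norm g_I^2.
\]
\end{lemma}
\begin{proof}
The first inequality holds because $|w|^2\le G/q$. For the second, we may
increase $k$ so that $k^2=\min_Iq$, and then $k\le\sqrt q\le2k$. Let
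$\mu=\max_I\sqrt G$, $\nu=\min_I\sqrt G$ and $F=|I|^{1/2}\norm g_I$.
Integration of \eqref{equ-G} gives
\[
\mu^2\le\nu^2+\tfrac12\mu^2+2\mu F\le\nu^2+\tfrac34\mu^2+4F^2,
\qquad\text{hence}\qquad\mu\le2\nu+4F.
\]
Apply Lemma~\ref{lem-int} with $\eta=1/(8B_\gamma k)\le|I|$. Since
$\sqrt G\le\eta^{-1}|w|+|w'|$ and
$\norm{w''}_I\le\norm g_I+2k\mu|I|^{1/2}$, we get
\[
\nu\le8B_\gamma^2k|I|^{-1/2}\norm w_S+\tfrac18F+\tfrac14\mu.
\]
Thus $\mu\le32B_\gamma^2k|I|^{-1/2}\norm w_S+9F$. Square this and use
$G/q\le\mu^2/k^2$.
\end{proof}

\begin{lemma}[Intervals with bounded coefficient]\label{lem-chain}
Let $|I|=L$ and $|q|\le M$ on $I$. Suppose that $Q>0$, $X,Y\ge0$ and
$w_0,w_1,\ldots\in H^2(I)$ satisfy, for all $n\ge0$,
\[
w_n''+qw_n=w_{n+1},\qquad
\norm{w_n}_I\le Q^n(n!)^{3/2}X,\qquad
\norm{w_n}_S\le Q^n(n!)^{3/2}Y.
\]
Then for each $\epsilon>0$ there is $C=C(L,\gamma,M,Q,\epsilon)$ with
$\norm{w_0}_I^2\le CY^2+\epsilon X^2$.
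\end{lemma}
\begin{proof}
Let $\Gamma=e^{(1+M)L}$. If $\phi''+q\phi=0$, then by Gronwall's inequality
$|\phi|+|\phi'|$ varies on $I$ by a factor of at most $\Gamma$. In particular,
the solution with $\phi(y)=0$ and $\phi'(y)=1$ satisfies
$|\phi(x)|\le\Gamma|x-y|$. Variation of constants therefore gives, for any
$x_0,x\in I$ in either order,
\[
|w_n(x)|\le\Gamma\bigl(|w_n(x_0)|+|w_n'(x_0)|\bigr)
+\Gamma\int_{x_0}^x(x-y)|w_{n+1}(y)|\,dy.
\]
Put $W=(w_0,\dots,w_{p-1})$, and let $C_p$ denote constants depending only on
$p,L,\gamma,M,Q$. Iterating the inequality $p$ times gives
\[
|w_0(x)|\le C_p\bigl(|W(x_0)|+|W'(x_0)|\bigr)
+\Gamma^p\int_{x_0}^x\frac{(x-y)^{2p-1}}{(2p-1)!}|w_p(y)|\,dy.
\]
As $x_0$ is arbitrary,
\[
\norm{w_0}_I\le C_p\min_I\bigl(|W|+|W'|\bigr)
+\frac{(\Gamma L^2Q)^p(p!)^{3/2}}{(2p-1)!}\,X.
\]
Since $(2p-1)!\ge p!\,(p-1)!$, we can fix $p$ so that the last term is at
most $\sqrt\epsilon X/4$. The hypotheses give $\norm W_S\le C_pY$ and
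$\norm{W''}_I\le C_pX$. By Lemma~\ref{lem-int}, the first term is thus at most
$C_p(\eta^{-1}Y+\eta X)$ for every $0<\eta\le\min\{1,L\}$. Choose $\eta$ with
$C_p\eta\le\sqrt\epsilon/4$ and square.
\end{proof}

\begin{lemma}[The forbidden region]\label{lem-forb}
For $\lambda\in\R$ and $K\ge4$, let $Z_{\lambda,K}$ be the possibly empty set
$\{V\le\lambda+K\}+[-1,1]$. Then
\[
\norm v^2\le2\norm v_{Z_{\lambda,K}}^2+2K^{-2}\norm{(H-\lambda)v}^2
\qquad(v\in D(H)).
\]
\end{lemma}
\begin{proof}
Let $\theta(x)=\min\{1,\dist(x,\{V\le\lambda+K\})\}$, with $\theta=1$ if the
set is empty. Test $f=(H-\lambda)v$ against $\theta^2v$, which lies in the
form domain. As $|\theta'|\le1$,
\[
\norm f\norm v\ge\int\Bigl(\theta^2|v'|^2+2\theta\theta'\Ree(v'\overline v)
+(V-\lambda)\theta^2|v|^2\Bigr)\ge K\norm{\theta v}^2-\norm v^2.
\]
Hence $\norm{\theta v}^2\le K^{-2}\norm f^2+\frac12\norm v^2$. The claim
follows because $\theta=1$ outside $Z_{\lambda,K}$.
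\end{proof}

\subsection{Removing the turning region from a resolvent estimate}\label{sec-time}
Let $\chi_1(t)=\exp(-t^{-2}-(1-t)^{-2})$ on $(0,1)$ and $\chi_1=0$ elsewhere.
For $0<t<1$ put $d=\min\{t,1-t\}$. Since $\Ree(1+\omega)^{-2}\ge1/2$ for
$|\omega|\le1/10$, the holomorphic extension of $\chi_1$ is bounded by
$e^{-1/(2d^2)}$ on the disc of radius $d/10$ about $t$. Cauchy's estimate and
the inequality $r^ne^{-r}\le n!$ at $r=d^{-2}$ give
\begin{equation}\label{equ-gev}
|\chi_1^{(n)}(t)|\le n!\,(10/d)^ne^{-1/(2d^2)}\le10^n(n!)^{3/2}.
\end{equation}
We set $c_0=\norm{\chi_1'}/\norm{\chi_1}$, an absolute constant.

\begin{proposition}\label{prop-time}
Let $\F$ be a family of nonoverlapping compact intervals $I$ of length $L$,
each with $|E\cap I|\ge\gamma L$. Let $N,\delta,M>0$, and let $\F_\lambda$
consist of the $I\in\F$ on which $|V-\lambda|\le M$. Suppose that
\begin{equation}\label{equ-res}
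\norm v^2\le N\norm v_E^2+\delta\norm{(H-\lambda)v}^2
+2\sum_{I\in\F_\lambda}\norm v_I^2
\qquad(\lambda\in\R,\ v\in D(H)).
\end{equation}
Then $E$ is observable in every time $T>c_0\sqrt\delta$, with a constant
depending only on $T,L,\gamma,N,\delta,M$.
\end{proposition}
\begin{proof}
Let $u(t)=e^{-itH}u_0$ and $\chi(t)=\chi_1(t/T)$. For $F\subset\R$ write
$O(F)=\int_0^T\norm{u(t)}_F^2\,dt$. Define
\[
w_n(\lambda)=\frac{i^n}{\sqrt{2\pi}}\int_0^T\chi^{(n)}(t)e^{it\lambda}u(t)\,dt
\qquad(n\ge0,\ \lambda\in\R).
\]
This is a Schwartz function of $\lambda-H$ applied to $u_0$, so it belongs to
$D(H)$. Integration by parts gives $(\lambda-H)w_n=w_{n+1}$. By
\eqref{equ-gev} and the Cauchy--Schwarz inequality,
\[
\norm{w_n(\lambda)}_F\le(10/T)^n(n!)^{3/2}\sqrt{T\,O(F)}.
\]
Lemma~\ref{lem-chain}, with $q=\lambda-V$ and $S=E\cap I$, now yields
\[
\norm{w_0(\lambda)}_I^2\le CT\,O(E\cap I)+\epsilon T\,O(I)
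\qquad(I\in\F_\lambda),
\]
where $C=C(L,\gamma,M,T,\epsilon)$. A given $I$ belongs to $\F_\lambda$ only
for $\lambda$ in an interval of length at most $2M$, and
$O(\R)=T\norm{u_0}^2$. Therefore
\[
\int_\R\sum_{I\in\F_\lambda}\norm{w_0(\lambda)}_I^2\,d\lambda
\le2MCT\,O(E)+2MT^2\epsilon\norm{u_0}^2.
\]
Take $v=w_0(\lambda)$ in \eqref{equ-res} and integrate in $\lambda$.
Plancherel's theorem and $0\le\chi\le1$ give
\[
\bigl(\norm\chi^2-\delta\norm{\chi'}^2-4MT^2\epsilon\bigr)\norm{u_0}^2
\le(N+4MCT)\,O(E).
\]
Here $\norm\chi^2-\delta\norm{\chi'}^2=(1-c_0^2\delta/T^2)\norm\chi^2>0$, so
it suffices to take $\epsilon=\epsilon(T,\delta,M)$ small.
\end{proof}

\subsection{Uniform sufficiency of thickness}
\begin{proposition}\label{prop-thick}
If $0<m\le1/2$ and $E$ is $(L,\gamma)$-thick, then
$\Cobs(E,T)\le C(T,L,\gamma)$ for all $T>0$.
\end{proposition}
\begin{proof}
The potential is locally absolutely continuous, has variation $2$ on $[-1,1]$,
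and satisfies $|V'|\le1$ elsewhere. So its variation on an interval of length
$\ell$ is at most $\ell+2$. Let
\[
\F=\{[jL,(j+1)L]:j\in\Z\},\qquad K\ge\max\{2L+4,L^{-2}\},\qquad M=K+L+3.
\]
Suppose that $I\in\F$ meets $Z_{\lambda,K}$. Then $V-\lambda\le M$ on $I$.
If $I\notin\F_\lambda$, we must have $\lambda-V>M$ somewhere on $I$, and hence
$\lambda-V\ge K$ on all of $I$. In that case Lemma~\ref{lem-osc} applies with
$q=\lambda-V$, $k^2=K$ and $S=E\cap I$. Summing over the intervals that meet
$Z_{\lambda,K}$ and using Lemma~\ref{lem-forb}, we obtain \eqref{equ-res} with
\[
N=2C_\gamma,\qquad\delta=324L^2K^{-1}+2K^{-2}.
\]
Choose $K=K(T,L)$ so large that $c_0\sqrt\delta<T$, and apply
Proposition~\ref{prop-time}.
\end{proof}

\section{Sufficient conditions for \texorpdfstring{$1/2<m\le1$}{1/2 < m <= 1}}
\label{sec-large}
In this section $1/2<m\le1$, and $a>0$ is fixed with $d_m(E,a)>0$. We
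parametrize high energies by a large radius $\rho$, setting
\begin{equation}\label{equ-par}
\ell=\min\{3a\rho^s,2\rho\},\qquad b=V'(\rho)=2m\rho^s,\qquad
\lambda=V(\rho)+4b\ell.
\end{equation}
All three quantities are continuous in $\rho$ and increase to infinity. We may
thus assume $b,\ell\ge1$, and every sufficiently large $\lambda$ has this form.
Note that $\ell/b\le3a$.

\subsection{Interval density and an exterior estimate}
\begin{lemma}\label{lem-dens}
There is $\gamma\in(0,1]$ such that, for large $\rho$, every compact interval
$I\subset[-\rho,\rho]$ with $|I|\ge\ell$ satisfies $|E\cap I|\ge\gamma|I|$.
\end{lemma}
\begin{proof}
Fix $\gamma_a,R_a>0$ such that $|E\cap I_{m,a}(x)|\ge\gamma_a|I_{m,a}(x)|$ for
$|x|\ge R_a$. We show that $\gamma=\gamma_a/12$ works.

Suppose that $\ell=3a\rho^s$. The points $x$ in the closed middle third of $I$
with $|x|\ge R_a$ form a compact set of measure at least $|I|/3-2R_a\ge|I|/4$,
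and $I_{m,a}(x)\subset I$ for each of them. Vitali's covering lemma gives
disjoint intervals of this kind with total length at least $|I|/12$, as required.

Otherwise, since $\rho$ is large, we have $m=1$, $a>2/3$ and $I=[-\rho,\rho]$.
Then $I$ contains $I_{1,a}(\rho/(1+a))$, whose length is $a|I|/(1+a)\ge|I|/3$.
\end{proof}

\begin{lemma}\label{lem-tail}
Let $v\in D(H)$, and define $g,G$ by \eqref{equ-G} with $w=v$ and
$q=\lambda-V$. Then
\[
\int_{|x|>\rho}|v|^2\le\frac8b\bigl(G(\rho)+G(-\rho)\bigr)
+36\,\frac\ell b\norm g^2.
\]
\end{lemma}
\begin{proof}
Put $\beta=1/(8\ell)$ and $\Phi=G-\beta\Ree(v'\overline v)$. On $[\rho,\infty)$
we have $q'\le-b$ and $q\le4b\ell$, so $q'+\beta q\le-b/2$. By \eqref{equ-G}
and Young's inequality,
\begin{align*}
\Phi'&=(q'+\beta q)|v|^2-\beta|v'|^2
+2\Ree(g\overline{v'})-\beta\Ree(g\overline v)\\
&\le-\frac b4|v|^2+\Bigl(\frac1\beta+\frac{\beta^2}b\Bigr)|g|^2
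\le-\frac b4|v|^2+9\ell|g|^2.
\end{align*}
As $v$ is in the form domain, $\Phi$ is integrable, so it tends to zero along
some sequence $x_j\to+\infty$. Also $\Phi(\rho)\le2G(\rho)$, because
$\beta\le1\le q(\rho)$. Integration over $[\rho,x_j]$ gives, in the limit,
\[
\frac b4\int_\rho^\infty|v|^2\le2G(\rho)+9\ell\int_\rho^\infty|g|^2.
\]
Add the same inequality for $v(-x)$.
\end{proof}

\subsection{From high energy to observation in time}
\begin{proposition}\label{prop-suf}
There is an absolute constant $C_*$ such that $E$ is observable in every time
$T>C_*\sqrt a$.
\end{proposition}
\begin{proof}
We verify \eqref{equ-res} with $\delta=Aa$, where $A=3(65\cdot162+36)$.

\medskip\noindent\textbf{Step 1. High energies.}
Let $\rho$ be large, and keep the notation of \eqref{equ-par} and
Lemma~\ref{lem-tail}. Cut $[-\rho,\rho]$ into $\lfloor2\rho/\ell\rfloor$ equal
intervals $I$, so that $\ell\le|I|\le2\ell$. With $k^2=4b\ell$, each of them
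satisfies
\[
q\ge k^2\text{ on }I,\qquad\int_I|q'|\le2b\ell=\frac{k^2}2,\qquad
k|I|\ge1,\qquad\frac{|I|^2}{k^2}\le\frac\ell b.
\]
Lemmas~\ref{lem-osc} and~\ref{lem-dens} give
\[
\int_{-\rho}^\rho|v|^2\le\Sigma:=\sum_I|I|\max_I\frac Gq
\le C_\gamma\norm v_E^2+162\,\frac\ell b\norm g^2.
\]
Since $q(\pm\rho)=4b\ell$, we also have $G(\pm\rho)\le4b\Sigma$. By
Lemma~\ref{lem-tail}, $\norm v^2\le65\Sigma+36(\ell/b)\norm g^2$. As
$\ell/b\le3a$, there is therefore $\Lambda>0$ such that
\[
\norm v^2\le65C_\gamma\norm v_E^2+Aa\norm{(H-\lambda)v}^2
\qquad(\lambda\ge\Lambda,\ v\in D(H)).
\]

\medskip\noindent\textbf{Step 2. The remaining energies.}
Let $K=\max\{4,a^{-1/2}\}$, so that $2K^{-2}\le Aa$. Choose a compact interval
$J\supset Z_{\Lambda,K}$ with $|E\cap J|>0$, and put $\F=\{J\}$ and
$M=\max_JV+K+\Lambda$. If $-K\le\lambda<\Lambda$, then
$Z_{\lambda,K}\subset J$ and $J\in\F_\lambda$. If $\lambda<-K$, then
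$Z_{\lambda,K}$ is empty. In both cases Lemma~\ref{lem-forb} gives
\eqref{equ-res}. Proposition~\ref{prop-time} now proves the claim with
$C_*=c_0\sqrt A$.
\end{proof}

\section{Necessary conditions and completion of the proof}
\subsection{Gaussian packets and necessary density conditions}
Here $0<m\le1$, so $-1<s\le1$. Fix $T>0$ and put $h(y)=\exp(-y^2/(1+4T^2))$.

\begin{lemma}\label{lem-packet}
For large $R$ there are $\xi=\xi_R\in C^2([0,T];\R)$ and
$\psi=\psi_R\in C([0,T];L^2(\R))$ with $\norm{\psi(0)}=1$ such that, for
$0\le t\le T$,
\begin{equation}\label{equ-traj}
|\xi(t)-R|\le4T^2R^s,\qquad|\xi'(t)|\ge mR^s|\sin2t|,\qquad
|\psi(t,\xi(t)+y)|^2\le h(y).
\end{equation}
Moreover, $\sup_{0\le t\le T}\norm{e^{-itH}\psi(0)-\psi(t)}\to0$ as $R\to\infty$.
\end{lemma}
\begin{proof}
Solve $\xi''=-2V'(\xi)$ with $\xi(0)=R$ and $\xi'(0)=0$. If $m=1$, then
$\xi=R\cos2t$, which satisfies the first two bounds. If $m<1$, then
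$2mR^s\le-\xi''\le8R^s$ as long as $R/2\le\xi\le R$. During that time
$-\xi'\ge2mR^st$ and $0\le R-\xi\le4t^2R^s$. For large $R$ we have
$4T^2R^s<R/2$, so these inequalities persist on $[0,T]$ and give the first two
bounds.

Let $c=0$ if $m<1$ and $c=1$ if $m=1$. The solution of $iz_t=-z_{yy}+cy^2z$
with $z(0,y)=\pi^{-1/4}e^{-y^2/2}$ is
\[
z=\pi^{-1/4}(1+2it)^{-1/2}e^{-y^2/(2+4it)}\quad(c=0),\qquad
z=\pi^{-1/4}e^{-it}e^{-y^2/2}\quad(c=1).
\]
In both cases $|z(t,y)|^2\le h(y)$ on $[0,T]$. With $y=x-\xi(t)$, define
\[
\psi(t,x)=\exp\Bigl(\tfrac i2\xi'(t)y
+i\int_0^t\bigl(\tfrac14\xi'(\tau)^2-V(\xi(\tau))\bigr)\,d\tau\Bigr)z(t,y).
\]
This is a $C^1$ function of $t$ with values in the Schwartz space, and
differentiation gives
\[
(i\partial_t-H)\psi=-\mathcal R\psi,\qquad
\mathcal R=V(\xi+y)-V(\xi)-V'(\xi)y-cy^2.
\]
If $m=1$, then $\mathcal R=0$. If $m<1$, the function
$r^{-2}(|1+r|^{2m}-1-2mr)$ is bounded on $\R\setminus\{0\}$, and taking
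$r=y/\xi$ gives $|\mathcal R|\le C_m\xi^{2m-2}y^2$. Thus
$\norm{\mathcal R\psi(t)}\le C_{m,T}R^{2m-2}\to0$. Duhamel's formula gives the
last assertion.
\end{proof}

\begin{proposition}\label{prop-nec}
If $E$ is observable in time $T$, there are $D,c_1>0$ and $R_0\ge1$ such that
the intervals $J(x)=\{x':|x'-x|\le D+4T^2|x|^s\}$ satisfy
\[
|E\cap J(x)|\ge c_1\max\{1,|x|^s\}\qquad(|x|\ge R_0).
\]
\end{proposition}
\begin{proof}
Since $V$ is even, $-E$ is also observable, so it is enough to consider
$x=R>0$. Let $d=1/(4\Cobs(E,T))$. Observability for the datum $\psi(0)$ and
Lemma~\ref{lem-packet} give, for large $R$,
\[
3d\le\int_0^T\norm{\psi(t)}_E^2\,dt
\le\int_0^T\!\!\int_\R\ind_E(\xi(t)+y)h(y)\,dy\,dt.
\]
Choose $D$ with $T\int_{|y|>D}h\le d$. Choose $\sigma>0$ so that
$\Theta=\{t\in[0,T]:|\sin2t|\ge\sigma\}$ satisfies
$(T-|\Theta|)\int_\R h\le d$. Neither choice depends on $R$. By
\eqref{equ-traj} and $h\le1$,
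\[
d\le\int_\Theta\int_{-D}^D\ind_{E\cap J(R)}(\xi(t)+y)\,dy\,dt.
\]
Integrating first in $y$ gives $d\le T|E\cap J(R)|$. On the other hand,
$\Theta$ consists of at most $T+1$ intervals, on each of which $\xi$ is
monotone with $|\xi'|\ge m\sigma R^s$. Integrating first in $t$ therefore gives
\[
d\le\frac{2D(T+1)}{m\sigma R^s}\,|E\cap J(R)|.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm-t} and~\ref{thm-d}}
\begin{proof}[Proof of Theorem~\ref{thm-t}]
In view of Proposition~\ref{prop-thick}, it remains to show that a set $E$
observable in some time $T$ is thick. Since $s\le0$,
Proposition~\ref{prop-nec} gives $|E\cap[x-L_0,x+L_0]|\ge c_1$ for
$|x|\ge R_0$, where $L_0=D+4T^2$. Every closed interval of length $2L_0+2R_0$
contains such an interval, so $E$ is thick.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-d}]
Now $s>0$, so for $a>4T^2$ we have $J(x)\subset I_{m,a}(x)$ when $|x|$ is
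large. Propositions~\ref{prop-nec} and~\ref{prop-suf} thus give
\begin{align*}
E\text{ is observable in time }T
&\implies d_m(E,a)>0\text{ for all }a>4T^2,\\
d_m(E,a)>0
&\implies E\text{ is observable in every time }T>C_*\sqrt a.
\end{align*}
These implications contain \eqref{equ-some} and \eqref{equ-all}. Taking
infima in them gives $\kappa_m(E)\le4\Tmin(E)^2$ and
$\Tmin(E)\le C_*\sqrt{\kappa_m(E)}$ in $[0,+\infty]$, which is
\eqref{equ-time}.
\end{proof}

\end{document}
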